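\documentclass[a4paper,10pt,twoside,notitlepage]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\sP}{\mathsf P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\im}{\mathsf i}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\Dom}{\mathsf{Dom}}
\DeclareMathOperator{\supp}{supp}

\title[A short proof for the Calder\'on problem on a half-cylinder]{A short proof of uniqueness for the partial data Calder\'on problem in transversally anisotropic geometries}
\author{Claude}
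\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lin, Nakamura and Zimmermann showed that the Neumann-to-Dirichlet map of
\[
(-\Delta_g-\p_y^2+V)u=0\quad\text{in }\Omega\times(0,\infty),
\]
measured on a part $\Gamma\times\{0\}$ of the base, determines $g(x)$ and $V(x)$ up to a diffeomorphism fixing $\Gamma$. We give a short proof of this theorem, valid for every nonempty open set $\Gamma\subset\Omega$. It has three steps.

\textit{Step 1. Boundary determination.} The square of the measurement operator inverts $-\Delta_g+V$ on $\Gamma$ up to smooth errors. This gives $(g,V)$ on $\Gamma$.

\textit{Step 2. An intertwining operator.} If two pairs $(g,V)$ have the same data, then elliptic unique continuation yields a unitary $U$ that intertwines their Schr\"odinger operators and is the identity on $L^2(\Gamma)$.

\textit{Step 3. Recovery of the metric and the potential.} The multiplication operators that $U$ conjugates to multiplication operators form an algebra. This algebra is stable under taking the distance to a zero set, and therefore contains every continuous function. Hence $U$ is a change of variables.

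No uniqueness theorem for an inverse problem is quoted. The unique continuation property of waves needed in Step 3 is proved in an appendix from the classical elliptic Carleman estimate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Calder\'on's problem \cite{Cal80} asks whether boundary measurements of the solutions of an elliptic equation determine its coefficients. In an anisotropic medium the unknown is a Riemannian metric, which can be found at best up to a diffeomorphism \cite{LU89}. This article concerns media that are invariant in one direction. For an infinite cylinder with data on the lateral boundary, uniqueness was proved in \cite{DKLS16}. For a half-cylinder with data on a small part of the base, Lin, Nakamura and Zimmermann \cite{LNZ24} recovered both the metric and a potential.

The proof in \cite{LNZ24} first finds the coefficients on the measurement set by means of WKB solutions. It then passes to a fractional equation through the extension of \cite{CS07,ST10}, and recovers the heat kernel by the moment argument of \cite{FGKU21}. Finally, it transmutes the heat kernel into data for a wave equation and quotes the uniqueness theorem of Kurylev, Oksanen and Paternain \cite{KOP18}. That theorem contains the geometric part of the work. It is proved by the boundary control method \cite{Bel87,BK92,KKL01}, which in turn rests on Tataru's unique continuation theorem \cite{Tat95}.

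Other treatments of closely related problems also end with a boundary control reconstruction, either quoted \cite{Rul23,FKU26} or carried out \cite{HLOS18,HL26}. Uniqueness results for the Calder\'on problem on general compact manifolds have recently been announced, for the metric without a potential in \cite{OAI26} and for the potential with a known metric in \cite{CJLT26}. We do not use them.

Our purpose is to prove the theorem of \cite{LNZ24}, including its geometric part, in a few pages and from classical tools.

\subsection{Mathematical formulation}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded connected open set with smooth boundary. We call $(g,V)$ an \emph{admissible pair} if $g$ is a smooth Riemannian metric on $\Ob$ and $0\le V\in C^\infty(\Ob)$. Put $\widetilde g=g+dy\otimes dy$ and $\R_+=(0,\infty)$, and consider
\begin{equation}\label{eq:main}
\begin{cases}
(-\Delta_{\widetilde g}+V)u=0&\text{in }\Omega\times\R_+,\\
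-\p_yu=f&\text{on }\Omega\times\{0\},\\
u=0&\text{on }\p\Omega\times\R_+.
\end{cases}
\end{equation}
For $f\in L^2(\Omega)$, the solution is the unique $u\in H^1(\Omega\times\R_+)$ that vanishes on $\p\Omega\times\R_+$ and satisfies
\begin{equation}\label{eq:weak}
\int_{\Omega\times\R_+}\big(\langle du,d\varphi\rangle_{\widetilde g}+Vu\varphi\big)\,dV_g\,dy=\int_\Omega f\,\varphi(\cdot,0)\,dV_g
\end{equation}
for all $\varphi$ in the same space. By Poincar\'e's inequality, the left side is an equivalent inner product on that space. For an open set $\Gamma\subset\Omega$, the \emph{partial Neumann-to-Dirichlet (ND) map} is
\[
\Lambda^\Gamma_{g,V}f=u(\cdot,0)|_\Gamma,\qquad f\in C_c^\infty(\Gamma).
\]

\begin{theorem}[Global uniqueness]\label{thm:main}
Let $\Gamma\subset\Omega$ be a nonempty open set, and let $(g_1,V_1)$, $(g_2,V_2)$ be admissible pairs with
\begin{equation}\label{eq:data}
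\Lambda^\Gamma_{g_1,V_1}f=\Lambda^\Gamma_{g_2,V_2}f\quad\text{for all }f\in C_c^\infty(\Gamma).
\end{equation}
Then there is a smooth diffeomorphism $\Psi\colon\Ob\to\Ob$, equal to the identity on $\overline\Gamma$, such that
\[
g_1=\Psi^*g_2\quad\text{and}\quad V_1=V_2\circ\Psi\quad\text{in }\Ob.
\]
\end{theorem}

This contains \cite[Theorem 1.1]{LNZ24}, where it is also assumed that $\Gamma\Subset\Omega$ has smooth boundary and that $\Gamma$ and $\Omega\setminus\overline\Gamma$ are connected. By Lemma \ref{lem:solution} below, the theorem can be restated for a nonlocal equation. This gives \cite[Theorem 1.3]{LNZ24} without the assumption that the coefficients agree on $\Gamma$.

\begin{corollary}
The conclusion of Theorem \ref{thm:main} holds if \eqref{eq:data} is replaced by
\[
(-\Delta_{g_1}+V_1)^{-1/2}f=(-\Delta_{g_2}+V_2)^{-1/2}f\quad\text{in }\Gamma,\quad\text{for all }f\in C_c^\infty(\Gamma),
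\]
where the operators carry Dirichlet boundary conditions.
\end{corollary}

\subsection{Strategy of proof}

Write $\sP_j=-\Delta_{g_j}+V_j$. We describe the three steps together with the earlier ideas behind them.

\textit{Step 1. Boundary determination.} The ND map is the compression of $\sP_j^{-1/2}$ to $\Gamma$. Applying it twice shows that $\sP_1^{-1}-\sP_2^{-1}$ is smoothing on $\Gamma$, and a test function with a jump in its second derivatives then gives $\sP_1=\sP_2$ there. This is a symbol-free form of boundary determination by symbol calculus, as in \cite{LU89,FKU26}.

\textit{Step 2. An intertwining operator.} The two solutions of \eqref{eq:main} now solve the same equation over $\Gamma$ with the same Cauchy data, so they agree there. Their decay rates in $y$ give a unitary $U$ with $U\sP_1=\sP_2U$ that fixes $L^2(\Gamma)$. The extension variable was used in a similar way by R\"uland \cite{Rul23} to recover Poisson kernels.

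\textit{Step 3. Recovery of the metric and the potential.} Let $\cA$ consist of the continuous functions $a$ for which $UaU^*$ is again multiplication by a continuous function. Since waves detect distances, $\cA$ contains the distance to the zero set of each of its nonnegative elements. Starting from $\Gamma$, this forces $\cA=C(\Ob)$, and $\Psi$ is the homeomorphism that induces the automorphism $a\mapsto UaU^*$.

Step 3 owes much to the boundary control method. The closest precedents are Belishev's algebra generated by distance functions to boundary patches (see \cite{BD14}) and his lattices of subspaces stable under metric neighborhoods \cite{Bel12}. Locating a point by its distances to two points of a geodesic is a standard device \cite{KKL01,HLOS18}, and isometries are obtained from intertwining operators in \cite{ABE12}. The simplification here comes from defining $\cA$ by comparing the two operators, instead of generating it from the data. Then $\cA$ has the stability property above, and small balls in the interior suffice to exhaust $\Omega$. We need no cut locus analysis, no reconstruction of charts and no gluing of local isometries.

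\subsection{Organization of the paper}

Section \ref{sec:prelim} fixes notation and states the relation between waves and distances. Sections \ref{sec:boundary}, \ref{sec:unitary} and \ref{sec:recovery} carry out the three steps. Appendix \ref{sec:appendix} proves the relation between waves and distances. That relation is a known consequence of \cite{Tat95}, and a reader who accepts it can omit the appendix.

\section{Preliminaries}\label{sec:prelim}

In this section $(g,V)$ is an admissible pair. Outside the appendix all functions are real-valued. Elements of $L^2(\Gamma)$ are extended by zero to $\Omega$, and a bounded function is identified with the operator of multiplication by it.

\subsection{The Dirichlet operator and the ND map}

The operator $\sP=-\Delta_g+V$ with domain $H^2(\Omega)\cap H^1_0(\Omega)$ is self-adjoint in $L^2(\Omega,dV_g)$, and its spectrum is discrete and positive. Let $\Pi_\lambda$ be the orthogonal projection onto $\ker(\sP-\lambda)$. We use two classical facts.
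\begin{enumerate}[(i)]
\item \emph{Elliptic regularity.} Distributional solutions of $(\sP-\p_y^2)u=0$ in an open subset of $\Omega\times\R$ are smooth. Moreover $\Dom(\sP^k)\hookrightarrow H^{2k}(\Omega)$, so that $\bigcap_k\Dom(\sP^k)\subset C^\infty(\Ob)$.
\item \emph{Elliptic unique continuation} \cite{Aro57}. If a solution of $(\sP-\lambda)u=0$ or of $(\sP-\p_y^2)u=0$ in a connected open set vanishes on a nonempty open subset, then it vanishes identically.
\end{enumerate}

\begin{lemma}\label{lem:solution}
For $f\in L^2(\Omega)$ define
\begin{equation}\label{eq:series}
u^f(\cdot,y)=\sum_\lambda\lambda^{-1/2}e^{-|y|\sqrt\lambda}\,\Pi_\lambda f,\qquad y\in\R .
\end{equation}
\begin{enumerate}[(a)]
\item The restriction of $u^f$ to $y>0$ solves \eqref{eq:main}. In particular, $\Lambda^\Gamma_{g,V}f=(\sP^{-1/2}f)|_\Gamma$.
\item $(\sP-\p_y^2)u^f=2f(x)\delta(y)$ in $\Omega\times\R$, in the sense of distributions.
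\item $\sP^{-1/2}f$ is smooth in every open subset of $\Omega$ on which $f$ vanishes.
\end{enumerate}
\end{lemma}

\begin{proof}
If $f$ is an eigenfunction, (a) and (b) follow by differentiation. In general, the terms of \eqref{eq:series} are orthogonal for the inner product in \eqref{eq:weak}, with squared norms $\lambda^{-1/2}\|\Pi_\lambda f\|^2$. So the series converges in $H^1(\Omega\times\R)$, and (a) and (b) pass to the limit. If $f=0$ in an open set $O$, then $u^f$ is smooth in $O\times\R$ by (b). Setting $y=0$ gives (c).
\end{proof}

\subsection{Waves and distances}

Let $d_g(x,z)$ be the infimum of the $g$-lengths of paths in $\Ob$ from $x$ to $z$. Then $(\Ob,d_g)$ is a compact length space with the usual topology, so shortest paths exist. Since paths can be pushed off the smooth boundary, $d_g$ agrees on $\Omega$ with the Riemannian distance of $(\Omega,g)$.

\begin{proposition}\label{prop:waves}
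Let $E\subset\Ob$ be nonempty and relatively open, let $r>0$, and let $h\in L^2(\Omega)$. The following are equivalent.
\begin{enumerate}[(a)]
\item $h=0$ almost everywhere in $\{d_g(E,\cdot)<r\}$.
\item $\one_E\cos(t\sP^{1/2})h=0$ for all $|t|<r$.
\end{enumerate}
\end{proposition}

The implication from (a) to (b) is finite speed of propagation, and the converse is unique continuation. Both are proved in Appendix \ref{sec:appendix}.

\section{Boundary determination}\label{sec:boundary}

From here to the end of Section \ref{sec:recovery} we assume the hypotheses of Theorem \ref{thm:main}. The objects attached to $(g_j,V_j)$ are written $\sP_j$, $\Pi^j_\lambda$, $u_j^f$, $d_j$, and $\cH_j=L^2(\Omega,dV_{g_j})$. By Lemma \ref{lem:solution}(a) and density, \eqref{eq:data} gives
\begin{equation}\label{eq:half}
\sP_1^{-1/2}f=\sP_2^{-1/2}f\quad\text{in }\Gamma,\qquad\text{for all }f\in L^2(\Gamma).
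\end{equation}

\begin{proposition}\label{prop:boundary}
We have $g_1=g_2$ and $V_1=V_2$ in $\Gamma$.
\end{proposition}

\begin{proof}
For $f\in L^2(\Gamma)$ write
\[
\sP_j^{-1}f=\sP_j^{-1/2}\big(\one_\Gamma\sP_j^{-1/2}f\big)+\sP_j^{-1/2}\big(\one_{\Omega\setminus\Gamma}\sP_j^{-1/2}f\big).
\]
In $\Gamma$, the first term is independent of $j$ by two applications of \eqref{eq:half}, and the second is smooth by Lemma \ref{lem:solution}(c). Hence $\sP_1^{-1}f-\sP_2^{-1}f$ is smooth in $\Gamma$. Take $f=\sP_1v$, where $v\in H^2(\Omega)$ has compact support in $\Gamma$, and apply $\sP_2$. We obtain
\begin{equation}\label{eq:smooth}
(\sP_2-\sP_1)v\in C^\infty(\Gamma).
\end{equation}

Given $x_0\in\Gamma$ and $\xi\in\R^n\setminus\{0\}$, choose such a $v$ equal to $\max\{\xi\cdot(x-x_0),0\}^2$ near $x_0$. Near $x_0$, the function in \eqref{eq:smooth} is a continuous function plus
\[
2\big(|\xi|_{g_1}^2-|\xi|_{g_2}^2\big)\one_{\{\xi\cdot(x-x_0)>0\}}.
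\]
It has no jump, so $|\xi|_{g_1}=|\xi|_{g_2}$ at $x_0$. Thus $g_1=g_2$ in $\Gamma$. Now \eqref{eq:smooth} says that $(V_2-V_1)v$ is smooth. Since $v$ is not smooth near $x_0$, we must have $V_1(x_0)=V_2(x_0)$.
\end{proof}

\section{An intertwining operator}\label{sec:unitary}

By Proposition \ref{prop:boundary}, the inner products of $\cH_1$ and $\cH_2$ agree on $L^2(\Gamma)$.

\begin{proposition}\label{prop:unitary}
There is a unitary operator $U\colon\cH_1\to\cH_2$ such that
\[
U\sP_1U^*=\sP_2\qquad\text{and}\qquad Uf=f\quad\text{for all }f\in L^2(\Gamma).
\]
\end{proposition}

\begin{proof}
Let $f\in L^2(\Gamma)$ and $w=u_1^f-u_2^f$. By Proposition \ref{prop:boundary} and Lemma \ref{lem:solution}(b), we have $(\sP_1-\p_y^2)w=0$ in $\Gamma\times\R$, so $w$ is smooth there. On $\Gamma\times\{0\}$ we have $w=0$ by \eqref{eq:half}, and $\p_yw=0$ because $w$ is even in $y$. Hence $\one_{\{y>0\}}w$ solves the same equation. It vanishes for $y<0$, so by unique continuation it vanishes on every component of $\Gamma\times\R$.

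Pairing $w(\cdot,y)$ with $f$ gives
\[
\sum_\lambda\lambda^{-1/2}e^{-y\sqrt\lambda}\Big(\|\Pi^1_\lambda f\|_{\cH_1}^2-\|\Pi^2_\lambda f\|_{\cH_2}^2\Big)=0,\qquad y>0,
\]
where $\lambda$ runs over the union of the two spectra. If some coefficient were nonzero, the first such term would dominate as $y\to\infty$. Therefore
\begin{equation}\label{eq:norms}
\|\Pi^1_\lambda f\|_{\cH_1}=\|\Pi^2_\lambda f\|_{\cH_2}\quad\text{for all }\lambda\text{ and all }f\in L^2(\Gamma).
\end{equation}

The space $\Pi^j_\lambda L^2(\Gamma)$ is all of the finite-dimensional space $\ker(\sP_j-\lambda)$. Indeed, an element of $\ker(\sP_j-\lambda)$ orthogonal to it vanishes in $\Gamma$, and hence in $\Omega$. So by \eqref{eq:norms}, the rule $\Pi^1_\lambda f\mapsto\Pi^2_\lambda f$ defines a linear isometry of $\ker(\sP_1-\lambda)$ onto $\ker(\sP_2-\lambda)$. Let $U$ be the direct sum of these isometries. Then $U\sP_1U^*=\sP_2$, and $Uf=\sum_\lambda\Pi^2_\lambda f=f$ for $f\in L^2(\Gamma)$.
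\end{proof}

\section{Recovery of the metric and the potential}\label{sec:recovery}

\subsection{The algebra of common multipliers}

Define
\[
\cA=\big\{a\in C(\Ob)\,;\ UaU^*=a'\text{ for some }a'\in C(\Ob)\big\}.
\]
The operator norm of a continuous multiplier is its supremum norm, and its spectrum is its range. Hence $\cA$ is a closed subalgebra of $C(\Ob)$ containing the constants, the map $a\mapsto a'$ is an isometric homomorphism, and $a'$ has the same range as $a$. By polynomial approximation, $a\in\cA$ implies $|a|\in\cA$.

Since $U$ is unitary and fixes $L^2(\Gamma)$, it intertwines the orthogonal projections onto $L^2(\Gamma)$. Thus $U\one_\Gamma=\one_\Gamma U$, which means that $Uh=h$ in $\Gamma$ for every $h\in\cH_1$. For $a\in C_c(\Gamma)$ it follows that $U(ah)=ah=aUh$. Therefore
\begin{equation}\label{eq:start}
C_c(\Gamma)\subset\cA,\qquad a'=a\quad\text{for }a\in C_c(\Gamma).
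\end{equation}

\begin{lemma}\label{lem:distance}
Let $0\le a\in\cA$ have a nonempty zero set $Z\subset\Ob$, and let $Z'$ be the zero set of $a'$. Then $d_1(Z,\cdot)\in\cA$ and $d_1(Z,\cdot)'=d_2(Z',\cdot)$.
\end{lemma}

\begin{proof}
Since the ranges agree, $a'\ge0$ and $Z'\ne\emptyset$. For $\epsilon>0$ put $E=\{a<\epsilon\}$ and $E'=\{a'<\epsilon\}$. Their indicator functions are corresponding spectral projections of $a$ and $a'$, so $U\one_E=\one_{E'}U$. Consequently,
\[
U\one_E\cos(t\sP_1^{1/2})h=\one_{E'}\cos(t\sP_2^{1/2})Uh,\qquad h\in\cH_1,\ t\in\R.
\]
By Proposition \ref{prop:waves}, $h$ vanishes in $\{d_1(E,\cdot)<r\}$ if and only if $Uh$ vanishes in $\{d_2(E',\cdot)<r\}$. As $U$ is unitary, this means that
\[
U\one_{\{d_1(E,\cdot)\ge r\}}U^*=\one_{\{d_2(E',\cdot)\ge r\}},\qquad r>0.
\]
Integration in $r$ gives $U\,d_1(E,\cdot)\,U^*=d_2(E',\cdot)$. By compactness, these two distance functions converge uniformly to $d_1(Z,\cdot)$ and $d_2(Z',\cdot)$ as $\epsilon\to0$.
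\end{proof}

\begin{lemma}\label{lem:all}
We have $\cA=C(\Ob)$.
\end{lemma}

\begin{proof}
Let $G=\{z\in\Omega\,;\ d_1(z,\cdot)\in\cA\}$. By Lemma \ref{lem:distance}, a point $z\in\Omega$ lies in $G$ as soon as some nonnegative element of $\cA$ vanishes at $z$ and nowhere else in $\Ob$. If $z\in\Gamma$, then by \eqref{eq:start} a suitable element of $1+C_c(\Gamma)$ has this property. So the interior $G^\circ$ of $G$ is nonempty.

Let $p\in G^\circ$, and let $\rho>0$ be smaller than $d_1(p,\p\Omega)$ and than the injectivity radius of $(\Omega,g_1)$ at $p$. Each point of $B=\{d_1(p,\cdot)<\rho\}$ is joined to $p$ by exactly one shortest path, the radial geodesic. We claim that $B\subset G$.

Given $z\in B\setminus\{p\}$, choose $q\in G\setminus\{p\}$ on the radial geodesic from $p$ to $z$, and put
\[
a=\big|d_1(p,\cdot)-d_1(p,z)\big|+\big|d_1(q,\cdot)-d_1(q,z)\big|\in\cA.
\]
Then $a(z)=0$. If $a(x)=0$, then $x\in B$ and $d_1(p,x)=d_1(p,q)+d_1(q,x)$, so a shortest path from $p$ to $x$ passes through $q$. Thus $x$ and $z$ lie on the same radial geodesic at the same distance from $p$, and $x=z$. This proves the claim.

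The radius $\rho$ can be chosen uniformly for $p$ in a compact subset of $\Omega$. Hence $G^\circ$ is closed in $\Omega$, and $G=\Omega$ by connectedness. The functions $d_1(z,\cdot)$, $z\in\Omega$, separate any two points of $\Ob$: take $z$ close to one of them. The Stone--Weierstrass theorem gives $\cA=C(\Ob)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textit{Step 1. Construction of $\Psi$.} Lemma \ref{lem:all} also applies with the indices interchanged and $U^*$ in place of $U$. So $a\mapsto a'$ is an automorphism of the algebra $C(\Ob)$. By the Gelfand--Kolmogorov theorem \cite{GK39}, every automorphism of the algebra of continuous functions on a compact Hausdorff space is induced by a homeomorphism. Thus there is a homeomorphism $\Psi\colon\Ob\to\Ob$ with
\begin{equation}\label{eq:psi}
a=a'\circ\Psi\quad\text{for all }a\in C(\Ob).
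\end{equation}
By \eqref{eq:start}, $\Psi$ is the identity on $\Gamma$, and hence on $\overline\Gamma$. For $p\in\Ob$, apply Lemma \ref{lem:distance} to $a=d_1(p,\cdot)$. Here $Z=\{p\}$ and $Z'=\{\Psi(p)\}$, so $a'=d_2(\Psi(p),\cdot)$, and \eqref{eq:psi} becomes
\[
d_1(p,x)=d_2(\Psi(p),\Psi(x)),\qquad p,x\in\Ob.
\]

\textit{Step 2. Recovery of the metric.} Invariance of domain gives $\Psi(\Omega)=\Omega$. By the Myers--Steenrod theorem \cite{MS39}, a distance-preserving bijection between connected Riemannian manifolds is a smooth isometry. So $\Psi$ is smooth in $\Omega$ and $g_1=\Psi^*g_2$ there. In particular, $D\Psi$ is bounded. Isometries preserve the Levi-Civita connection, so in the coordinates of $\R^n$,
\[
\p_i\p_j\Psi^k=\Theta_{ij}^\ell\,\p_\ell\Psi^k-\big(\widehat\Theta^k_{\ell s}\circ\Psi\big)\,\p_i\Psi^\ell\,\p_j\Psi^s ,
\]
where $\Theta,\widehat\Theta\in C^\infty(\Ob)$ are the Christoffel symbols of $g_1,g_2$. By induction, all derivatives of $\Psi$ are bounded in $\Omega$, so $\Psi$ is smooth on $\Ob$. The same holds for $\Psi^{-1}$, and $g_1=\Psi^*g_2$ on $\Ob$ by continuity.

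\textit{Step 3. Recovery of the potential.} Let $m=U^*1$. By \eqref{eq:psi},
\[
U^*b=m\,(b\circ\Psi),\qquad b\in C(\Ob).
\]
Since $U^*$ is unitary and $\Psi$ preserves volume, $m^2=1$ almost everywhere. If $b\in C_c^\infty(\Omega)$, then $b\in\bigcap_k\Dom(\sP_2^k)$, so $U^*b\in\bigcap_k\Dom(\sP_1^k)$ is smooth. Choosing $b=1$ near any given point shows that $m$ is smooth in $\Omega$. Hence $m$ is a nonzero constant, and $\sP_1U^*b=U^*\sP_2b$ reads
\[
\sP_1(b\circ\Psi)=(\sP_2b)\circ\Psi,\qquad b\in C_c^\infty(\Omega).
\]
For $x\in\Omega$, take $b=1$ near $\Psi(x)$ to get $V_1(x)=V_2(\Psi(x))$. By continuity this holds on $\Ob$.
\end{proof}

\appendix

\section{Finite speed and unique continuation for waves}\label{sec:appendix}

We prove Proposition \ref{prop:waves}. The unique continuation statement is due to Tataru \cite{Tat95}; see \cite{LL23} for an exposition. The Gaussian transform used below appears in the work of Robbiano \cite{Rob91} and H\"ormander \cite{Hor92}, and the concluding complex-analytic argument follows Tataru. We choose the weight so that only the elliptic Carleman estimate is needed.

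\subsection{Two classical tools}

Let $L=\sP-\p_y^2$ on $\Omega\times\R$. Gradients and Hessians of weights refer to $\widetilde g$.

\begin{theorem}[{\cite[Theorem 8.3.1]{Hor63}}]\label{thm:carleman}
Let $\psi$ be real and smooth near $z_0\in\Omega\times\R$, with $d\psi(z_0)\ne0$, and put $\nu=\nabla\psi/|\nabla\psi|$. Suppose that at $z_0$
\begin{equation}\label{eq:subelliptic}
\nabla^2\psi(\nu,\nu)+\nabla^2\psi(e,e)>0\quad\text{for all unit vectors }e\perp\nu.
\end{equation}
Then there are a neighborhood $N$ of $z_0$ and $C>0$ such that, for all large $\tau$,
\[
\tau^{3/2}\|e^{\tau\psi}v\|_{L^2}\le C\|e^{\tau\psi}Lv\|_{L^2},\qquad v\in C_c^\infty(N).
\]
\end{theorem}

Condition \eqref{eq:subelliptic} is the usual bracket condition. Indeed, the real and imaginary parts of the conjugated symbol are $|\zeta|^2-|\nabla\psi|^2$ and $2\langle\zeta,\nabla\psi\rangle$, and their Poisson bracket is $4\nabla^2\psi(\zeta,\zeta)+4\nabla^2\psi(\nabla\psi,\nabla\psi)$.

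\begin{lemma}\label{lem:laplace}
Let $k$ be bounded and continuous on $[0,\infty)$, and let $R>0$. If
\[
\int_0^\infty e^{-\tau t^2/2}k(t)\,dt=O\big(e^{-\tau R^2/2}\big)\quad\text{as }\tau\to+\infty,
\]
then $k=0$ on $[0,R]$.
\end{lemma}

\begin{proof}
The function $H(\tau)=\int_0^Re^{\tau(R^2-t^2)/2}k(t)\,dt$ is entire of exponential type. It is bounded for $\operatorname{Re}\tau\le0$ and, by the hypothesis, on the positive axis. The Phragm\'en--Lindel\"of theorem in the two right quadrants shows that $H$ is bounded, hence constant. Letting $\tau\to-\infty$ gives $H=0$. Differentiating at $0$, we see that $k$ is orthogonal on $[0,R]$ to all polynomials in $t^2$, and these are dense in $C([0,R])$.
\end{proof}

\subsection{Local unique continuation}

\begin{lemma}\label{lem:local}
Let $w\in C^\infty(\Ob\times\R)$ be bounded together with each of its derivatives, and let $(\p_t^2+\sP)w=0$. Let $(x_0,t_0)\in\Omega\times\R$, and let $\sigma\in C^\infty(\Ob)$ be real with $\sigma(x_0)=0$ and $|d\sigma(x_0)|_g>|t_0|$. If
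\[
t^2\ge t_0^2+2\sigma(x)\quad\text{for all }(x,t)\in\supp w,
\]
then $(x_0,t_0)\notin\supp w$.
\end{lemma}

\begin{proof}
After reversing time if necessary, $t_0\ge0$.

\textit{Step 1. The weight.} Choose $\beta>0$ with $\beta t_0^2<1<\beta|d\sigma(x_0)|_g^2$. For $0<\kappa<1$, and with $z=(x,y)$, $z_0=(x_0,0)$, put
\[
t_1=(1-\kappa)t_0,\qquad 2\varphi=\kappa^2t_0^2+2\kappa\sigma+\beta\sigma^2,\qquad\psi(z)=\varphi(x)-\frac{y^2}2-\kappa|z-z_0|^2 .
\]
At $z_0$ we have $d\psi=\kappa\,d\sigma\ne0$ and
\[
\nabla^2\psi=\beta\,d\sigma\otimes d\sigma-dy\otimes dy+O(\kappa).
\]
So the left side of \eqref{eq:subelliptic} is at least $\beta|d\sigma(x_0)|_g^2-1-O(\kappa)$. Fix $\kappa$ so small that \eqref{eq:subelliptic} holds and $\beta t_0^2<1-\kappa$. We claim that
\begin{equation}\label{eq:support}
(t-t_1)^2\ge2\varphi(x)\quad\text{if }(x,t)\in\supp w\text{ and }x\text{ is near }x_0.
\end{equation}
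If $t_0=0$, then $t^2\ge\max\{2\sigma,0\}\ge2\kappa\sigma+\beta\sigma^2$ for small $|\sigma|$. If $t_0>0$, then for small $|\sigma|$ we have $|t|\ge(t_0^2+2\sigma)^{1/2}>t_1$, and so
\[
(t-t_1)^2\ge\big((t_0^2+2\sigma)^{1/2}-t_1\big)^2=\kappa^2t_0^2+2\kappa\sigma+\frac{1-\kappa}{t_0^2}\,\sigma^2+O(|\sigma|^3)\ge2\varphi .
\]

\textit{Step 2. The Gaussian transform.} For $\tau\ge1$ define
\[
F_\tau(x,y)=\int_\R e^{-\tau(t-\im y)^2/2}\,w(x,t_1+t)\,dt.
\]
Integration by parts shows that $\p_yF_\tau$ is the same transform of $\im\p_tw$. Hence $LF_\tau=0$. For $x$ near $x_0$, \eqref{eq:support} gives $e^{-\tau t^2/2}\le e^{-(\tau-1)\varphi(x)}e^{-t^2/2}$ on the support of the integrand. Therefore, near $z_0$,
\begin{equation}\label{eq:bound}
e^{\tau\psi}\big(|F_\tau|+|dF_\tau|\big)\le Ce^{-\tau\kappa|z-z_0|^2},
\end{equation}
with $C$ independent of $\tau$.

Take a cutoff $\chi$ equal to $1$ near $z_0$, supported in the set $N$ of Theorem \ref{thm:carleman} and in the region where \eqref{eq:bound} holds. Choose $c>0$ with $\kappa|z-z_0|^2\ge2c$ on $\supp d\chi$. Since $L(\chi F_\tau)=[L,\chi]F_\tau$, Theorem \ref{thm:carleman} and \eqref{eq:bound} give
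\[
\|e^{\tau\psi}\chi F_\tau\|_{L^2}=O(e^{-2c\tau}).
\]
On a smaller neighborhood $N'$ of $z_0$ we have $\chi=1$ and $\psi\ge\kappa^2t_0^2/2-c$. Thus
\[
\|F_\tau\|_{L^2(N')}=O\big(e^{-\tau R^2/2}\big),\qquad R=(\kappa^2t_0^2+2c)^{1/2}.
\]

\textit{Step 3. Return to the wave.} By interior elliptic estimates for $LF_\tau=0$, the same bound holds pointwise for $F_\tau(x,0)$ and $\p_yF_\tau(x,0)$, for $x$ near $x_0$. Lemma \ref{lem:laplace} then gives, for these $x$ and $0\le t\le R$,
\[
w(x,t_1+t)+w(x,t_1-t)=0,\qquad(\p_tw)(x,t_1+t)+(\p_tw)(x,t_1-t)=0.
\]
Integrating the second identity yields $w(x,t_1+t)=w(x,t_1-t)$, so both values are zero. Since $|t_0-t_1|=\kappa t_0<R$, the function $w$ vanishes near $(x_0,t_0)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:waves}}

\begin{proof}[Proof that (a) implies (b)]
Let $f\in C_c^\infty(E\cap\Omega)$, $w=\cos(t\sP^{1/2})f$ and $\rho=d_g(E,\cdot)$. For $\mu>0$ put
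\[
I(t)=\int_\Omega e^{\mu\rho}\big(|\p_tw|^2+|dw|_g^2+Vw^2\big)\,dV_g.
\]
Integration by parts gives $I'=-2\mu\int_\Omega e^{\mu\rho}\,\p_tw\,\langle d\rho,dw\rangle_g\,dV_g$. Since $|d\rho|_g\le1$ almost everywhere, $|I'|\le\mu I$, and so $I(t)\le e^{\mu|t|}I(0)$. As $I(0)$ does not depend on $\mu$, letting $\mu\to\infty$ shows that $\p_tw$, and hence $w$, vanishes where $\rho>|t|$. If (a) holds and $|t|<r$, we obtain
\[
\langle\cos(t\sP^{1/2})h,f\rangle=\langle h,w(\cdot,t)\rangle=0.
\]
Since $f$ is arbitrary, (b) follows.
\end{proof}

\begin{proof}[Proof that (b) implies (a)]
Convolve $\cos(t\sP^{1/2})h$ in $t$ with an even mollifier $\eta$ supported in $(-\epsilon,\epsilon)$. The result is $w=\cos(t\sP^{1/2})\widehat\eta(\sP^{1/2})h$. As $\widehat\eta$ decays rapidly, $w$ is a smooth solution with bounded derivatives, as in Lemma \ref{lem:local}. It vanishes on $E\times(-r+\epsilon,r-\epsilon)$, and $w(\cdot,0)\to h$ in $L^2$ as $\epsilon\to0$. It therefore suffices to show the following: if such a solution $w$ vanishes on $E\times(-r,r)$, and $q\in\Omega$ satisfies $d_g(E,q)<r$, then $(q,0)\notin\supp w$.

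Suppose that $(q,0)\in\supp w$. Choose $0<\ell<r$ and a smooth path $\gamma\colon[0,\ell]\to\Omega$ with $\gamma(0)\in E$, $\gamma(\ell)=q$ and $|\dot\gamma|_g<1$. For $A>0$, the function
\[
J(x,t,s)=t^2-(r-s)^2+A|x-\gamma(s)|^2
\]
attains its minimum over $\supp w\times[0,\ell]$ at some $(x_0,t_0,s_0)$. The minimum is at most $J(q,0,\ell)<0$, so
\[
|t_0|<r-s_0,\qquad|x_0-\gamma(s_0)|<rA^{-1/2}.
\]
For large $A$ it follows that $x_0\in\Omega$ and $|\dot\gamma(s_0)|_{g(x_0)}\le1$. Also $s_0>0$ for large $A$, since otherwise $(x_0,t_0)$ would lie in $E\times(-r,r)$, which does not meet $\supp w$. Hence $\p_sJ\le0$ at the minimum, that is,
\begin{equation}\label{eq:slope}
A\big(x_0-\gamma(s_0)\big)\cdot\dot\gamma(s_0)\ge r-s_0>|t_0|.
\end{equation}

Put $\sigma(x)=\frac A2\big(|x_0-\gamma(s_0)|^2-|x-\gamma(s_0)|^2\big)$. Then $\sigma(x_0)=0$, and \eqref{eq:slope} gives $|d\sigma(x_0)|_g>|t_0|$. The inequality $J(x,t,s_0)\ge J(x_0,t_0,s_0)$ says that $t^2\ge t_0^2+2\sigma(x)$ on $\supp w$. Lemma \ref{lem:local} now yields $(x_0,t_0)\notin\supp w$, a contradiction.
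\end{proof}

\end{document}
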